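\documentclass[fontsize=12pt,a4paper,headings=normal,twoside=false,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hybrid Hopf Bifurcations: Uniqueness of the Periodic Orbit and the Onset of Chaos}
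\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hybrid Hopf bifurcation creates a periodic orbit by removing a line of equilibria near a point where its normal stability changes. We determine when this orbit is the only one that stays in a parameter-independent neighborhood. This is always so for the hyperbolic type. It is also so for the stable and unstable elliptic types if the vector field is analytic. For smooth vector fields of these two types, uniqueness holds if and only if the splitting of two slow orbits is exponentially small. Otherwise a second periodic orbit appears, and horseshoes appear beyond an explicit sharp threshold. Consequently, chaos is excluded in Gevrey classes of index less than three, occurs at index three, and is $C^\infty$-generic along a sequence of parameters. We apply the uniqueness theorem to two competing predators.
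\end{abstract}

\section{Introduction}\label{Sec:1}

The classical Hopf theorem makes two assertions. A branch of periodic orbits exists, and, in the nondegenerate case, a fixed neighborhood of the bifurcation point contains no other nontrivial recurrence; see \cite{GuHo83}. L\'opez-Nieto, Lappicy, Vassena, Stuke, and Dai \cite{LLVSD} proved the analogue of the first assertion for \emph{hybrid Hopf bifurcations}. In this article, we settle the analogue of the second.

We consider ordinary differential equations (ODEs)
\begin{equation}\label{ODE}
\dot y=f^y(y,z;\mu),\qquad \dot z=f^z(y,z;\mu),\qquad (y,z)\in\R^2\times\R .
\end{equation}
At $\mu=0$ the line $L=\{y=0\}$ consists of equilibria, and the origin is a Hopf point without parameters in the sense of \cite{FLA00,Li15}. For $\mu\neq0$ a drift along $L$ removes these equilibria. By \cite[Theorem 2.1]{LLVSD}, a periodic orbit $\cP_\mu$ bifurcates to one side, say $\mu>0$. It is a saddle if the Hopf point is hyperbolic (\textbf{Type-H}). If the Hopf point is elliptic, the sign of a coefficient $\sigma$ decides whether $\cP_\mu$ is stable (\textbf{Type-ES}) or unstable (\textbf{Type-EU}).

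The proof in \cite{LLVSD} uses averaging in a region of size $O(\sqrt\mu)$. Its authors point out that their theorem leaves room for other invariant sets, and they list the existence of chaos as an open direction. We know of no later work on either question. Our conclusions concern all orbits that remain in a neighborhood independent of $\mu$.
\begin{itemize}
\item \textbf{Uniqueness.} The only such orbit is $\cP_\mu$ in \textbf{Type-H}, and in \textbf{Type-ES} and \textbf{Type-EU} for analytic vector fields.
\item \textbf{Failure of uniqueness.} For smooth vector fields of elliptic type, the answer depends on the distance $d(\mu)$ between an attracting and a repelling slow orbit. Uniqueness holds in an ellipsoid of radius asymptotic to $2\sqrt{\mu\log(1/d)}$, as long as this radius is small, and in no larger one.
\item \textbf{Chaos.} The transition from two periodic orbits to horseshoes takes place at
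\begin{equation}\label{threshold}
\log(1/d)\sim\tfrac14\,|\sigma|^{-2/3}\mu^{-1/3}\bigl(\log(1/\mu)\bigr)^{2/3}.
\end{equation}
The exponent $1/3$ makes three the critical Gevrey index.
\end{itemize}

Regularity matters because large elliptic loops pass slowly through a Hopf bifurcation as they drift along $L$. Neishtadt \cite{Ne87} showed that a single such passage has a delay of order one in analytic systems, but not in all smooth systems. The maximal delay is tied to the mismatch of slow solutions; see \cite{DiDi91,Ne26}. Here the passage is repeated indefinitely, and we have to compare the mismatch with the dissipation and the twist accumulated in one loop.

Chaos from terms beyond all orders is also known at the generic fold-Hopf point. There it occurs for smooth unfoldings \cite{BrVe84} and for analytic ones \cite{BIS20}, through Shilnikov orbits to equilibria. In the hybrid setting there are no equilibria, and we find that analyticity excludes chaos when $\sigma\ne0$.

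Section \ref{Sec:2} contains the main theorems and an outline of their proofs. Section \ref{Sec:3} treats competing predators. The proofs are in Section \ref{Sec:4}.

\section{Main results: uniqueness and chaos}\label{Sec:2}

We write $X=(y,z)$ and assume that $F=(f^y,f^z)$ is $C^\infty$. The following assumptions are those of \cite{LLVSD}. All derivatives are taken at $(y,z;\mu)=(0,0;0)$.
\begin{itemize}
\item[\textbf{A1}] (\textbf{line of equilibria}). $F(0,z;0)=0$ for all $z$.
\item[\textbf{A2}] (\textbf{spectrum}). $\partial_XF$ is the map $(y_1,y_2,z)\mapsto(-\omega y_2,\omega y_1,0)$ with $\omega>0$.
\item[\textbf{A3}] (\textbf{crossing}). $\partial_z\mathrm{div}_yf^y\neq0$.
\item[\textbf{A4}] (\textbf{nondegeneracy}). $\Delta_yf^z\neq0$.
\item[\textbf{A5}] (\textbf{parallel drift}). $\partial_\mu f^z\neq0$ and $\partial_\mu f^y=0$.
\end{itemize}
The discriminant $\xi:=\mathrm{sign}(\partial_z\mathrm{div}_yf^y\cdot\Delta_yf^z)$ is $1$ in the hyperbolic case and $-1$ in the elliptic case. After linear rescalings of $t$, $z$, $y$, and $\mu$, we assume throughout that
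\begin{equation}\label{normalization}
\omega=1,\qquad \partial_z\mathrm{div}_yf^y=1,\qquad \Delta_yf^z=4\xi,\qquad \partial_\mu f^z=-\xi .
\end{equation}
Then the orbit $\cP_\mu$ of \cite{LLVSD} exists for small $\mu>0$. It satisfies $|y|=\sqrt\mu+O(\mu)$ and $z=O(\mu)$, and its period tends to $2\pi$. For $\xi=-1$, the product of its two nontrivial Floquet multipliers is
\begin{equation}\label{sigma}
1+2\pi\sigma\mu+o(\mu),
\end{equation}
and we take this as the definition of $\sigma$. By Step 4 of the proof of \cite[Theorem 2.1]{LLVSD}, $\sigma$ equals the coefficient $2\beta_3\gamma_5^2-\beta_5\gamma_5\gamma_7+\beta_6\gamma_5^2$ of that paper. Thus \textbf{Type-ES} means $\sigma<0$ and \textbf{Type-EU} means $\sigma>0$.

Let $U_r:=\{z^2+2|y|^2\le r^2\}$. We denote by $\cK_\mu(r)$ the union of all orbits that stay in $U_r$ for all $t\in\R$.

\begin{theorem}[Uniqueness]\label{T:Unique}
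Assume \textbf{A1}--\textbf{A5}. For every sufficiently small $\delta>0$ there are $\mu_0,c>0$ such that the following holds for $0<|\mu|<\mu_0$.
\begin{enumerate}[(i)]
\item If $\mu<0$, then $\cK_\mu(\delta)$ is empty.
\item If $\mu>0$, then $\cK_\mu(\delta)=\cP_\mu$ in \textbf{Type-H}.
\item If $\mu>0$ and $F$ is real analytic, then $\cK_\mu(\delta)=\cP_\mu$ in \textbf{Type-ES} and \textbf{Type-EU}. Moreover, all points of $U_\delta$ outside a set of volume at most $e^{-c/\mu}$ converge to $\cP_\mu$, in forward time for \textbf{Type-ES} and in backward time for \textbf{Type-EU}.
\end{enumerate}
\end{theorem}

To treat smooth elliptic vector fields, fix a small $\delta_0>0$ and let $\mu>0$. Let $\Gamma^-$ be the forward orbit of $(0,-\delta_0)$ and $\Gamma^+$ the backward orbit of $(0,\delta_0)$. Both follow $L$ until they reach the plane $z=0$. The \emph{splitting} $d(\mu)$ is the distance between their first points on this plane. It is $O(\mu^k)$ for every $k$; see Lemma \ref{L:Slow}. We define
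\begin{equation}\label{ZLambda}
Z:=2\sqrt{\mu\log(1/d(\mu))},\qquad \Lambda:=\frac{|\sigma|Z^3}{\mu\log(1/\mu)},
\end{equation}
with $Z=\infty$ if $d(\mu)=0$. The threshold \eqref{threshold} is $\Lambda=1$. By a \emph{horseshoe} we mean a compact invariant set whose first return map to a cross-section is topologically conjugate to a full two-sided shift on at least two symbols.

\begin{theorem}[Smooth elliptic hybrid Hopf bifurcations]\label{T:Smooth}
Assume \textbf{A1}--\textbf{A5} with $\xi=-1$ and $\sigma\neq0$, and let $0<\varepsilon<1/2$. For every sufficiently small $\delta>0$ there is a $\mu_0>0$ such that the following holds for $0<\mu<\mu_0$.
\begin{enumerate}[(i)]
\item $\cK_\mu(r)=\cP_\mu$ for $r=\min\{\delta,(1-\varepsilon)Z\}$. In particular, $\cK_\mu(\delta)=\cP_\mu$ if $Z>2\delta$.
\end{enumerate}
In the remaining case $Z\le2\delta$:
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
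\item $U_{(1+\varepsilon)Z}$ contains a second periodic orbit $\cQ_\mu$, with minimal period between $(2-\varepsilon)Z/\mu$ and $(2+\varepsilon)Z/\mu$.
\item If $\Lambda\ge1+\varepsilon$, then every orbit in $\cK_\mu(\delta)$ is $\cP_\mu$, is $\cQ_\mu$, or is heteroclinic between them. The orbit $\cQ_\mu$ is exponentially stable, in forward time if $\sigma>0$ and in backward time if $\sigma<0$.
\item If $\Lambda\le1-\varepsilon$, then $U_{(1+\varepsilon)Z}$ contains a horseshoe on at least $\mu^{-\varepsilon/4}$ symbols.
\end{enumerate}
\end{theorem}

\begin{remark}[Criterion for uniqueness]
By (i) and (ii), $\cP_\mu$ is the only bounded orbit in some fixed neighborhood, for all small $\mu>0$, if and only if $d(\mu)\le e^{-c/\mu}$ for some $c>0$ and all small $\mu>0$.
\end{remark}

For $s\ge1$ we write $F\in\cG^s$ if $F$ is smooth and there is an $M$ such that, near the origin,
\begin{equation}\label{Gevrey}
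|\partial_X^kF|+|\partial_X^k\partial_\mu F|\le M^{|k|+1}(k!)^s\qquad\text{for all multi-indices }k .
\end{equation}
So Gevrey regularity is required in $X$ only. Analytic vector fields belong to $\cG^1$.

\begin{theorem}[Critical regularity]\label{T:Regularity}
Assume \textbf{A1}--\textbf{A5} with $\xi=-1$ and $\sigma\neq0$.
\begin{enumerate}[(i)]
\item If $F\in\cG^s$ with $s<3$, then, for small $\delta$ and $0<\mu<\mu_0(\delta)$, the set $\cK_\mu(\delta)$ contains at most two periodic orbits and no other recurrent orbit.
\item Let $s>1$ and $w=y_1+iy_2$. The vector field
\begin{equation}\label{model}
\dot w=(i+z/2)w+e^{-\mu^{-1/s}}e^{iz/\mu},\qquad \dot z=\mu-(1-\sigma z)|w|^2,
\end{equation}
with the forcing term omitted for $\mu\le0$, belongs to $\cG^s$. For small $\delta$ and $0<\mu<\mu_0(\delta)$, it has exactly two periodic orbits in $U_\delta$ if $s<3$, and it has a horseshoe in $U_\delta$ if $s\ge3$.
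\item Every $F$ is a $C^\infty$-limit of vector fields that have the same Taylor series along $\{\mu=0\}$ and a horseshoe for every small $\mu>0$. A residual set of the vector fields under consideration has horseshoes for a sequence $\mu_j\searrow0$. In both cases the horseshoes shrink to the origin.
\end{enumerate}
\end{theorem}

In (iii) we use the $C^\infty$-topology on a closed ball in $(y,z;\mu)$-space.

Center manifolds of analytic systems need not be analytic. Nevertheless, uniqueness survives the reduction.

\begin{corollary}[Higher dimensions]\label{C:Higher}
Let $F$ be real analytic, with $y$ in a space of any finite dimension. Suppose that $F(0,z;0)=0$, that $\partial_yf^z(0,0;0)=0$, and that $\partial_yf^y(0,0;0)$ has simple eigenvalues $\pm i$ and no others on the imaginary axis. Suppose that the flow on a center manifold satisfies \textbf{A1}--\textbf{A5} and \eqref{normalization}, with $\xi=1$ or $\sigma\ne0$. Then some $\mu$-independent neighborhood of the origin contains no complete orbit for small $\mu<0$, and only $\cP_\mu$ for small $\mu>0$.
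\end{corollary}

We explain \eqref{ZLambda} heuristically. With $\rho=|y|^2$, the leading elliptic dynamics are $\dot\rho=z\rho$, $\dot z=\mu-\rho$. This is the Toda oscillator, familiar from laser models \cite{OpPo85}, and it conserves $z^2/2+\rho-\mu\log\rho$. A loop of size $\zeta$ passes the origin at distance about $e^{-\zeta^2/(4\mu)}$. Hence the splitting is first felt by loops of size $Z$. For those loops the return map resembles the Ikeda map \cite{Ik79},
\[
w\mapsto D+\lambda we^{i\Theta(|w|)},\qquad |D|\approx d,\qquad \log\lambda\approx-\frac{\sigma Z^3}{3\mu},\qquad \frac{\dd\Theta}{\dd\log|w|}\approx-\frac4Z .
\]
For $\sigma>0$, the twist overcomes the dissipation when $\lambda/Z$ is large, as in Zaslavsky's map \cite{Za78}. This is the condition $\Lambda<1$.

\textbf{Ideas of proof.} We compute a normal form along the whole line and straighten $\cP_\mu$ and $\Gamma^\pm$. In these coordinates we write down a strict Lyapunov function for the full ODEs. In the elliptic case it is valid outside a box whose width is $d(\mu)$ up to a power of $\mu$. Orbits through the box reach the height $Z$, which gives uniqueness below that height. For these orbits we derive $C^1$-asymptotics of the return map. Brouwer's theorem then gives $\cQ_\mu$, and a contraction argument gives Theorem \ref{T:Smooth}(iii). The horseshoe is built by the anti-integrable method of Aubry and Abramovici \cite{AuAb90}. Our bound on $d(\mu)$ in $\cG^s$ adapts the optimal truncation of slow manifolds in \cite{Ne87,Ma04}. The use of flat perturbations to create chaos goes back to \cite{BrVe84}.

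\textbf{Contributions and discussion.} Compared with \cite[Theorem 2.1]{LLVSD}, we add the following.
\begin{enumerate}
\item Theorem \ref{T:Unique} identifies all small bounded orbits, for all three types. In \textbf{Type-ES} it shows that the basin of $\cP_\mu$ does not shrink as $\mu\searrow0$.
\item Theorems \ref{T:Smooth} and \ref{T:Regularity} answer the question about chaos. They also show that, in the smooth elliptic case, the Taylor series of $F$ does not determine the local phase portrait.
\item The results are sharp. The radius $Z$ and the threshold $\Lambda=1$ are exact up to factors $1\pm\varepsilon$, and the index three is attained. In Theorem \ref{T:Unique}(iii), $\cG^1$ cannot be replaced by any $\cG^s$ with $s>1$. Nor can $\sigma\ne0$ be dropped: without forcing and with $\sigma=0$, the system \eqref{model} has a continuum of invariant tori around $\cP_\mu$.
\end{enumerate}

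\textbf{Further investigations.} We leave three questions open.
\begin{enumerate}
\item In the window $\Lambda=1+o(1)$ we prove only parts (i) and (ii) of Theorem \ref{T:Smooth}. We expect period doubling there.
\item For $\Lambda<1$ we do not describe all of $\cK_\mu(\delta)$. In particular, we do not prove the existence of strange attractors.
\item We do not classify the elliptic dynamics for $\mu>0$ on the stability boundary $\sigma=0$.
\end{enumerate}

\section{Unique periodic coexistence for competing predators}\label{Sec:3}

Two predators $x_1,x_2$ that compete for a prey $S$ with Holling's type II response are modeled by
\begin{equation}\label{predators}
\dot x_j=\delta_j\frac{S-\lambda_j}{S+\alpha_j}x_j\quad(j=1,2),\qquad
\dot S=S(1-S)-\frac{Sx_1}{S+\alpha_1}-\frac{Sx_2}{S+\alpha_2}.
\end{equation}
Let $\lambda_2=\lambda_1+\mu$, and assume
\begin{equation}\label{region}
\delta_1,\delta_2>0,\qquad 0<\lambda_1<1/2,\qquad 0<\alpha_1<1-2\lambda_1<\alpha_2<1 .
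\end{equation}
By \cite[Theorem 3.3]{LLVSD}, the system \eqref{predators} then undergoes a \textbf{Type-ES} hybrid Hopf bifurcation at a point $X_H$ in the positive octant, with $\cP_\mu$ existing for $\mu>0$. The vector field is analytic near $X_H$, and the coordinate changes that lead to \textbf{A1}--\textbf{A5} are affine. Hence Theorem \ref{T:Unique} yields the following.

\begin{corollary}[Unique periodic coexistence]
Fix parameters satisfying \eqref{region}. There are a neighborhood $U$ of $X_H$ and $\mu_0,c>0$ with the following properties. For $-\mu_0<\mu<0$, no solution stays in $U$ for all times. For $0<\mu<\mu_0$, the only such orbit is $\cP_\mu$, and it attracts all of $U$ except a set of volume at most $e^{-c/\mu}$.
\end{corollary}

Thus the range of initial populations that lead to periodic coexistence stays of order one, although the amplitude of the oscillation is only of order $\sqrt\mu$.

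\section{Proofs of the main results}\label{Sec:4}

We first prepare coordinates and estimate the splitting (Lemmas \ref{L:NF}--\ref{L:Adapted}). Then we construct Lyapunov functions and prove Theorem \ref{T:Unique}. Finally, we analyze the return map and prove Theorems \ref{T:Smooth} and \ref{T:Regularity}.

We use a complex coordinate $w$ transverse to $L$ and abbreviate
\[
\rho:=|w|^2,\qquad m:=|w|+|\mu|,\qquad \ell:=\log(1/\mu).
\]
The letters $C,c$ denote positive constants independent of $\mu$, and $\asymp$ means comparable up to such constants. We write $o(1)$ for a quantity that becomes uniformly small when first $\delta$ and then $\mu_0$ are chosen small.

\begin{lemma}[Normal form along the line]\label{L:NF}
Let $\delta_0>0$ be small. For every $N\geq5$, a smooth $\mu$-dependent change of coordinates near $\{y=0,\ |z|\le2\delta_0,\ \mu=0\}$ and a smooth positive rescaling of time transform \eqref{ODE} into
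\begin{equation}\label{NF}
\dot w=(i+z/2)w+\cR^w,\qquad \dot z=R+\cR^z,\qquad R:=-\xi\,a(z)\bigl(\mu-\rho\,b(\rho,z)\bigr).
\end{equation}
The remainder $\cR$ vanishes to order $N$ on $\{w=0,\ \mu=0\}$. The smooth functions $a,b$ also depend on $\mu$. They equal $1$ at the origin, as does the time factor, and $1/2\le a\le2$. The new coordinates differ from $(y_1+iy_2,z)$ by $O(|X|^2+|\mu|)$, and $|w|=O(|y|+|\mu|)$.
\end{lemma}

\begin{proof}
Let $O_j$ denote terms of order $j$ in $(w,\bar w,\mu)$ with coefficients smooth in $z$. Let $\nu(z)=i+\nu'(0)z+O(z^2)$ be the eigenvalue of $\partial_yf^y(0,z;0)$ near $i$. Then $\re\nu'(0)=1/2$.

Choose $w$, linear in $y$, so as to diagonalize this matrix. Replace $z$ by $z-\partial_yf^z(\partial_yf^y)^{-1}y$, with derivatives at $(0,z;0)$. Shift $w$ by $\mu$ times a function of $z$. This gives
\[
\dot w=\nu(z)w+O_2,\qquad \dot z=\mu g(z)+O_2,\qquad g(0)=-\xi .
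\]
By \textbf{A2} these changes are trivial on $\{z=0,\ \mu=0\}$. So the coefficient of $w\bar w$ in $\dot z$ at $z=0$ is $\Delta_yf^z/4=\xi$.

Now add $h(z)w^j\bar w^k\mu^l$ to $w$, where $j+k+l\ge2$. This changes the corresponding coefficient of $\dot w$ by $(j\nu+k\bar\nu-\nu)h$. Adding the real part of such a term to $z$ changes the coefficient of $\dot z$ through the factor $j\nu+k\bar\nu$. All other effects have higher order, since $\dot z=O_1$. As $\im\nu\neq0$, we can remove, order by order, all terms except those with $j=k+1$ and $j=k$, respectively. We obtain
\[
\dot w=w\,p(\rho,z,\mu)+O_N,\qquad \dot z=q(\rho,z,\mu)+O_N,\qquad p(0,z,0)=\nu(z).
\]
Divide the vector field by $\im p$, and take $2\re p/\im p=z+O(z^2+\rho+|\mu|)$ as the new $z$. The first equation of \eqref{NF} follows. The function $R$ vanishes at $\rho=\mu=0$, and $\partial_\mu R=-\xi$, $\partial_\rho R=\xi$ at the origin. Hence $R$ has the stated form. The admissible range of $z$ depends only on $\nu$ and $g$, and so not on $N$.
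\end{proof}

\begin{lemma}[Slow orbits]\label{L:Slow}
Let $\xi=-1$ and $\mu>0$. In any tube $|w|\le C\mu$, the orbits of \eqref{NF} are graphs over $z$, and two of them satisfy
\begin{equation}\label{difference}
\frac{\dd}{\dd z}\log|w_1-w_2|=\frac{z}{2\mu a(z)}+O(1).
\end{equation}
The orbits $\Gamma^-$ and $\Gamma^+$ are graphs $\gamma^-$ over $[-\delta_0/2,\sqrt\mu]$ and $\gamma^+$ over $[-\sqrt\mu,\delta_0/2]$, with $\partial_z^k\gamma^\pm=O(\mu^{N-1-k})$. The number
\[
D:=\gamma^-(0)-\gamma^+(0)
\]
satisfies $|D|\asymp d(\mu)$. In particular, $d(\mu)=O(\mu^k)$ for all $k$, and $\mu\ell/Z^2\to0$.
\end{lemma}

\begin{proof}
In the tube we have $\dot z=\mu a+O(|w|^2+\mu^N)>0$. Hence
\begin{equation}\label{graph}
\frac{\dd w}{\dd z}=\frac{i+z/2}{\mu a(z)}\,w+V(w,z),\qquad |V(0,z)|\le C\mu^{N-1},\qquad |\partial_wV|\le C\Bigl(\frac{|w|^2}{\mu^2}+\mu^{N-2}\Bigr).
\end{equation}
This gives \eqref{difference}, and also $\dd|w|/\dd z\le(z/(2\mu a)+C)|w|+C\mu^{N-1}$.

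The orbit $\Gamma^-$ starts with $|w|=O(\mu)$ and $z$ close to $-\delta_0$. So it is contracted to $|w|=O(\mu^{N-1})$ before $z=-\delta_0/2$, and it keeps this bound until $z=\sqrt\mu$. By \eqref{graph}, each derivative costs at most one power of $\mu$. The same holds for $\Gamma^+$ in backward time.

Near the origin, both curves are graphs of bounded slope in the old and in the new coordinates. They meet the old plane $z=0$ where the new coordinate satisfies $|z|\le C\mu$. In this range $|\gamma^--\gamma^+|\asymp|D|$ by \eqref{difference}. Thus $d(\mu)$ and $|D|$ are both comparable to the distance from $\Gamma^+$ of any point of $\Gamma^-$ in this range. The last claims follow because $N$ is arbitrary.
\end{proof}

\begin{lemma}[Splitting in Gevrey classes]\label{L:Gevrey}
If $\xi=-1$ and $F\in\cG^s$, then $d(\mu)\le Ce^{-c\mu^{-1/s}}$.
\end{lemma}

\begin{proof}
We construct an almost invariant curve $y=Y(z)$, $|z|\le\eta$, in the original coordinates. Here $\eta>0$ is a small constant. Put $J:=\partial_yf^y(0,0;0)$ and
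\[
\cT Y:=Y-J^{-1}\bigl(f^y(Y,z;\mu)-f^z(Y,z;\mu)Y'\bigr).
\]
Let $n:=\lfloor(\eta^2/\mu)^{1/s}\rfloor$ and $h:=\eta n^{1-s}$, so that $\mu n/h\le\eta$. For $j\le n$ we use the submultiplicative norms
\[
\|Y\|_j:=\sum_{l=0}^j\frac{h^l}{l!}\sup|Y^{(l)}|,\qquad\text{which satisfy}\qquad \|Y'\|_{j-1}\le\frac nh\|Y\|_j .
\]
Let $\phi$ be $\partial_yF$ or $\partial_\mu F$, and let $\|Y\|_j\le h$. Compose the Taylor polynomials and use $k!\le n^{|k|}$ for $|k|\le n$. Then \eqref{Gevrey}, with a larger $M$, gives
\begin{equation}\label{composition}
\|\phi(Y,\cdot\,;\mu)\|_j-\sup|\phi(Y,\cdot\,;\mu)|\le\sum_{1\le|k|\le j}M^{|k|+1}(k!)^{s-1}h^{|k|}\le C\eta .
\end{equation}
By \textbf{A1} and \eqref{composition}, we have $\|\cT0\|_n\le C_0\mu$ with $C_0$ independent of $\eta$.

Suppose $\|Y\|_j,\|\tilde Y\|_j\le2C_0\mu$. This is at most $h$ for small $\mu$. With $Y_\tau=\tau Y+(1-\tau)\tilde Y$,
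\begin{align*}
\cT Y-\cT\tilde Y={}&\int_0^1\Bigl(I-J^{-1}\partial_yf^y+J^{-1}\tilde Y'\,\partial_yf^z\Bigr)(Y_\tau,z;\mu)\,\dd\tau\;(Y-\tilde Y)\\
&+J^{-1}f^z(Y,z;\mu)\,(Y-\tilde Y)' .
\end{align*}
By \eqref{composition}, $\|I-J^{-1}\partial_yf^y\|_j\le C\eta$ and $\|f^z(Y,\cdot\,;\mu)\|_j\le C\mu$. Also $\|\tilde Y'\|_{j-1}\le C\eta$. For small $\eta$ we conclude that
\[
\|\cT Y-\cT\tilde Y\|_{j-1}\le\tfrac12\|Y-\tilde Y\|_j .
\]
By induction, $Y_j:=\cT^j0$ satisfies $\|Y_j\|_{n-j}\le2C_0\mu$ and $\|Y_{j+1}-Y_j\|_{n-j-1}\le2^{-j}C_0\mu$. Thus $Y:=Y_{n-1}$ satisfies
\begin{equation}\label{defect}
|Y|\le C\mu,\qquad |Y'|\le C/n,\qquad |f^y-f^zY'|\le C\mu2^{-n}.
\end{equation}

In the coordinates of Lemma \ref{L:NF}, this curve is a graph $\hat\gamma=O(\mu)$ over a fixed interval around $z=0$. It solves \eqref{graph} up to an error $O(2^{-n})$. Hence
\[
\frac{\dd}{\dd z}|\gamma^--\hat\gamma|\le\Bigl(\frac{z}{2\mu a}+C\Bigr)|\gamma^--\hat\gamma|+C2^{-n}.
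\]
Integration up to $z=0$ gives $|\gamma^-(0)-\hat\gamma(0)|\le Ce^{-c/\mu}+C2^{-n}$. The same bound holds for $\gamma^+$, and the lemma follows.
\end{proof}

For $\mu>0$, let $\rho_*=\mu+O(\mu^2)$ be the solution of $\rho_*b(\rho_*,0)=\mu$. We fix $K:=100$.

\begin{lemma}[Adapted coordinates]\label{L:Adapted}
Let $N$ be large enough and $\mu>0$ small. After a further change of coordinates, $O(\mu^K)$-close to the identity in $C^1$, the vector field is a sum $\tilde F+\cE$ with the following properties.
\begin{enumerate}[(a)]
\item $\tilde F$ has the form \eqref{NF}. Its remainder and the $(w,z)$-derivatives of the remainder up to order three are $O(m^K)$.
\item $\cP_\mu$ is the circle $\{\rho=\rho_*,\ z=0\}$.
\item If $\xi=1$, then $\cE=0$.
\item If $\xi=-1$, then the axis $w=0$ is invariant under $\tilde F$. The term $\cE$ has only a $w$-component. It is supported in $\{-\mu\le z\le0,\ |w|\le\mu\}$, with $|\cE|\le C|D|$ and $|\partial\cE|\le C\mu^K$. The half-axes $z\le-\mu$ and $z\ge0$ are parts of $\Gamma^-$ and $\Gamma^+$, and $\Gamma^-$ meets $z=0$ at $w=D$. Moreover, $\sigma=-\partial_zb$ at the origin.
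\end{enumerate}
\end{lemma}

\begin{proof}
Each of the next two steps loses only a fixed number of derivatives and of powers of $\mu$. So (a) holds once $N$ is large.

\textbf{Step 1 (the axis, for $\xi=-1$):} Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Put $\gamma:=(1-\chi(z/\mu))\gamma^-+\chi(z/\mu)\gamma^+$ and replace $w$ by $w-\gamma(z)$. By Lemma \ref{L:Slow}, this changes the remainder by $O(\mu^{N-C})$, together with any fixed number of derivatives.

The function $e(z):=\dot w|_{w=0}$ vanishes outside $[-\mu,0]$. On this interval $|\gamma^+-\gamma^-|\le C|D|$, so $\gamma$ solves \eqref{graph} up to $O(|D|/\mu)$. Since $\dot z\asymp\mu$, we get $|e|\le C|D|$. Let $\cE$ have the $w$-component $e(z)\chi(-|w|^2/\mu^2)$, and let $\tilde F$ be the rest of the vector field.

\textbf{Step 2 (the periodic orbit):} Where $\rho\asymp\mu$, put $x:=\log\rho$ and use $\varphi:=\arg w$ as time. We obtain the $2\pi$-periodic system
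\begin{equation}\label{polar}
x'=z+E_1(\varphi,x,z),\qquad z'=R(e^x,z)+E_2(\varphi,x,z).
\end{equation}
Here $E_1,E_2$ and their derivatives are $O(\mu^{N/2-C})$, while $R$ and its $(x,z)$-derivatives are $O(\mu)$. The linearization of $(z,R)$ at its zero $(\log\rho_*,0)$ is
\[
\mathbf L=\begin{pmatrix}0&1\\ \xi\mu(1+o(1))&\xi\mu(\partial_zb(0)+o(1))\end{pmatrix}.
\]
Since $I-e^{2\pi\mathbf L}=-\mathbf L\int_0^{2\pi}e^{t\mathbf L}\dd t$, the operator $\dd/\dd\varphi-\mathbf L$ on periodic functions has an inverse of norm $O(1/\mu)$. The contraction principle gives a unique $2\pi$-periodic solution in a small fixed neighborhood of $(\log\rho_*,0)$. By uniqueness it is $\cP_\mu$.

This solution differs from the constant $(\log\rho_*,0)$ by $O(\mu^{N/2-C})$, together with its derivatives. Subtract this difference from $(x,z)$, multiplied by a cutoff in $x$ supported in $\mu/4\le\rho\le4\mu$. This gives (b) and does not affect Step 1. Finally, Liouville's formula and \eqref{sigma} give $\sigma=-\partial_zb(0)$ for $\xi=-1$.
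\end{proof}

From now on we use adapted coordinates in $U_{5\delta}$. For $\sqrt\mu\le r\le5\delta$, the sets $U_r$ in the old and new coordinates agree up to a factor $1+o(1)$ in the radius. All arguments below leave room for this factor. We define
\begin{gather*}
G:=\rho z^2+(\rho-\rho_*)^2,\qquad W_0:=z(\rho-\rho_*),\\
H:=\int_0^z\frac{v\,\dd v}{a(v)}+\int_{\rho_*}^\rho\Bigl(b(v,0)-\frac\mu v\Bigr)\dd v,\qquad
\cB:=\{|z|<2\mu,\ |w|<|D|\mu^{-2}\}.
\end{gather*}
Note that $G$ vanishes only on $\cP_\mu$, and that
\begin{equation}\label{Hsize}
H=(1+o(1))\bigl(z^2/2+\rho\bigr)+\mu\log(1/\rho)+O(\mu\ell).
\end{equation}

\begin{lemma}[Lyapunov functions]\label{L:Lyapunov}
If $\xi=1$, then $\dot W_0=(1+o(1))G$ in $U_{5\delta}$. If $\xi=-1$, then $W:=H-\frac\sigma2W_0$ satisfies
\[
\dot W=\bigl(\sigma/2+o(1)\bigr)G
\]
at all points of $U_{5\delta}\setminus\cB$ with $w\ne0$.
\end{lemma}

\begin{proof}
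First consider the truncated system $\dot\rho=z\rho$, $\dot z=R$. We have $R=\xi(1+o(1))(\rho-\rho_*)+O(\rho|z|)$ and $\rho|z||\rho-\rho_*|\le\sqrt\rho\,G$. Hence
\[
\dot W_0=\rho z^2+\xi(\rho-\rho_*)^2+o(1)G .
\]
For $\xi=-1$ we compute
\begin{equation}\label{Hdot}
\dot H=z\bigl(\mu-\rho b(\rho,z)\bigr)+z\bigl(\rho b(\rho,0)-\mu\bigr)=(\sigma+o(1))\rho z^2 .
\end{equation}
This proves both claims for the truncated system. It remains to show that $\cR$ and $\cE$ contribute $o(1)G$.

The remainder adds terms $e_1$ to $\dot\rho$ and $e_2$ to $\dot z$. These are $O(m^K)$ in $C^1$ and vanish on $\cP_\mu$. If $\xi=-1$, then $e_1=O(\rho m^K)$, because the axis is $\tilde F$-invariant.

If $|\rho-\rho_*|\ge\mu/2$, then $G\ge c(\rho+\mu)^2\ge cm^4$. The derivatives of $W_0$, as well as $\rho\,\partial_\rho H$ and $\partial_zH$, are bounded. So the contribution is $O(m^K)=o(1)G$.

If $|\rho-\rho_*|\le\mu/2$, then $m\asymp\sqrt\mu$ and the distance to $\cP_\mu$ is at most $C\sqrt{G/\mu}$. The $(\rho,z)$-gradients of $W_0$ and $H$ are at most $C\sqrt G/\mu$. So the contribution is $O(\mu^{(K-3)/2}G)$.

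Finally, on the support of $\cE$ we have $G\asymp\mu^2$ and $|\partial_\rho W|\le C\mu/\rho$. Outside $\cB$, the contribution of $\cE$ is therefore at most $C\mu|D|/|w|\le C\mu^3$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Unique} and of Theorem \ref{T:Smooth}(i)}]
We proceed in four steps.

\textbf{Step 1 ($\mu<0$):} By \eqref{NF}, $\xi\dot z\ge c(|\mu|+\rho)\ge c|\mu|$ in $U_\delta$. So no orbit stays there.

\textbf{Step 2 (Type-H):} On the compact invariant set $\cK_\mu(\delta)$, the function $W_0$ increases strictly off $\cP_\mu$. By LaSalle's principle, every orbit in this set tends to $\cP_\mu$ in both time directions. Hence $W_0$ is constant along it, and the orbit is $\cP_\mu$.

\textbf{Step 3 (smooth elliptic case):} Let $\Sigma:=\{z=0,\ |w|\le\mu\}$. The passage through $|z|<2\mu$ near the axis takes bounded time. So an orbit that meets $\cB$ crosses $\Sigma$ at a point with $|w_0|\le C|D|\mu^{-2}\le|D|\mu^{-3}$. For any $w_0$ with $|w_0|\le|D|\mu^{-3}$, put
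\begin{equation}\label{zeta}
\zeta=\zeta(w_0):=2\sqrt{\mu\log(1/|w_0|)} .
\end{equation}
By Lemma \ref{L:Slow}, $\zeta\ge(1-o(1))Z$ and $\mu\ell=o(\zeta^2)$. We compare the orbit of $w_0$ with $\Gamma^+$ by \eqref{difference}. As long as $|w|\le\mu$ and $0\le z\le2\delta$,
\[
\log|w(z)|=-\frac{\zeta^2}{4\mu}+(1+o(1))\frac{z^2}{4\mu}+O(1).
\]
Therefore
\begin{equation}\label{exit}
\text{the orbit of }w_0\text{ reaches the height }z=\min\{2\delta,(1-o(1))\zeta\}.
\end{equation}
Let $r=\min\{\delta,(1-\varepsilon)Z\}$. By \eqref{exit}, $\cK_\mu(r)$ does not meet $\cB$. Points of the axis outside $\cB$ lie on $\Gamma^-$ or $\Gamma^+$, and so they leave $U_r$. Thus Lemma \ref{L:Lyapunov} applies on all of $\cK_\mu(r)$. Since $Z^2/\mu\to\infty$, we have $\cP_\mu\subset U_r$. The argument of Step 2, with $W$ in place of $W_0$, gives $\cK_\mu(r)=\cP_\mu$. This is Theorem \ref{T:Smooth}(i).

\textbf{Step 4 (analytic elliptic case):} Lemma \ref{L:Gevrey} with $s=1$ bounds $Z$ from below by a positive constant. So $Z>2\delta$ for small $\delta$, and Step 3 gives $\cK_\mu(\delta)=\cP_\mu$.

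Consider $\Omega:=\{X\in U_\delta: w\ne0,\ W\le\delta^2/4\}$. By \eqref{Hsize} and $|W_0|\le C\delta^3$, the set $\Omega$ is compact and disjoint from $\partial U_\delta$ and $\cB$. If $\sigma<0$, Lemma \ref{L:Lyapunov} shows that $\Omega$ is forward invariant and attracted to $\cP_\mu$. If $\sigma>0$, the same holds in backward time. By \eqref{Hsize}, $\Omega$ contains all points of $U_{\delta/2}$ with $\rho\ge e^{-\delta^2/(16\mu)}$. Renaming $\delta/2$ as $\delta$ completes the proof.
\end{proof}

We turn to the orbits that pass through $\cB$. The substitution $(t,y_1,y_2,z)\mapsto(-t,y_1,-y_2,-z)$ preserves \textbf{A1}--\textbf{A5}, \eqref{normalization}, and $d(\mu)$, and it changes the sign of $\sigma$. So it suffices to treat $\sigma>0$.

\begin{lemma}[Return map]\label{L:Return}
Let $\xi=-1$ and $\sigma>0$. Let $w_0\in\Sigma$ satisfy $0<|w_0|\le|D|\mu^{-3}$ and $\zeta=\zeta(w_0)\le4\delta$. Then the orbit of $w_0$ first returns to $\Sigma$ after time $(2+o(1))\zeta/\mu$, and it stays in $U_{(1+o(1))\zeta}$ until then. The return map has the form
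\[
T(w_0)=D+\exp\Phi(u),\qquad u=\log w_0,
\]
with the following properties.
\begin{enumerate}[(a)]
\item $\re\Phi(u)-\re u=-(\sigma/3+o(1))\,\zeta^3/\mu$.
\item $|\partial\Phi|\le C\mu^{-4}$.
\item If $\zeta\le\mu^{1/4}$, then
\[
\Phi(u)=\Phi_1(\re u)+i\bigl(\im u+\Phi_2(\re u)\bigr)+O(\mu)\qquad\text{in }C^1 .
\]
Here $\Phi_1,\Phi_2$ are real, $\Phi_1$ satisfies (a), and
\[
\Phi_1'=1+o(1),\qquad \Phi_2'=-(4+o(1))/\zeta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first study $\tilde F$. Its axis is invariant, so $\cR^w=\cR_1w+\cR_2\bar w$ with $\cR_1,\cR_2=O(m^K)$ in $C^2$. Hence \eqref{polar} holds for all $w\neq0$, and $E_1,E_2$ are $O(m^K)$ together with their derivatives in $(\varphi,x,z)$ up to order two. We multiply $E_1,E_2$ by a parameter $\tau\in[0,1]$. Steps 1 and 2 are uniform in $\tau$.

\textbf{Step 1 (one loop):} Initially $H=(1+o(1))\zeta^2/2$. Assume for the moment that $H$ differs from its initial value by at most $\zeta^{5/2}$. By \eqref{Hsize},
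\[
z^2+2\rho\le(1+o(1))\zeta^2,\qquad\text{and}\qquad z^2+2\rho=(1+o(1))\zeta^2\quad\text{if }\rho\ge\mu^4 .
\]
Consequently, the orbit passes through five phases in the order below. Each phase ends when its condition fails, and the last one ends at $z=0$.
\[
\begin{array}{llll}
\text{phase}&\text{condition}&\text{motion}&\text{duration}\\ \hline
\text{I}&\rho\le\mu^4,\ z\ge0&z'=(1+o(1))\mu&(1+o(1))\zeta/\mu\\
\text{II}&\rho\ge\mu^4,\ z\ge\zeta/2&x'\asymp\zeta&O(\ell/\zeta)\\
\text{III}&|z|\le\zeta/2&\rho\asymp\zeta^2,\ -z'\asymp\zeta^2&O(1/\zeta)\\
\text{IV}&\rho\ge\mu^4,\ z\le-\zeta/2&-x'\asymp\zeta&O(\ell/\zeta)\\
\text{V}&\rho\le\mu^4,\ z\le0&z'=(1+o(1))\mu&(1+o(1))\zeta/\mu
\end{array}
\]
Indeed, on $\rho=\mu^4$ we have $|z|=(1+o(1))\zeta$, and on $|z|=\zeta/2$, $\rho\ge\mu^4$ we have $z'<0$. So no phase can be left backwards. The total duration is $\Theta=(2+o(1))\zeta/\mu$.

In phases II and IV we have $\int|w|\,\dd\varphi\le C\zeta^{-1}\int e^{x/2}\dd x\le C$. The other phases are estimated directly from the table. As $m\le C\zeta$, we get
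\begin{equation}\label{integrals}
\int m\,\dd\varphi\le C,\qquad \int(\rho+\mu)\,\dd\varphi\le C\zeta,\qquad \int m^K\dd\varphi\le C\zeta^{K-1}.
\end{equation}
By \eqref{Hdot}, $H'=(\sigma+o(1))\rho z^2+O(m^K)$. So $H$ varies by $O(\zeta^3)$, which justifies the temporary assumption by continuity.

In phases II--IV, multiply $z'=-(1+o(1))\rho+O(\mu)$ by $z^2$ and integrate. This gives
\[
\int\rho z^2\,\dd\varphi=\tfrac23(1+o(1))\zeta^3+O(\mu\ell\zeta)=\tfrac23(1+o(1))\zeta^3 .
\]
Phases I and V contribute only $O(\mu^3\zeta^3)$. For $\rho\le\mu^4$ we have $\partial_xH=-(1+o(1))\mu$. Hence the initial and final values of $x$ satisfy
\begin{equation}\label{gain}
x_1-x_0=-\bigl(2\sigma/3+o(1)\bigr)\zeta^3/\mu .
\end{equation}

\textbf{Step 2 (a polynomial bound):} Let $(v_1,v_2)$ solve the variational equation of \eqref{polar}, and put $\mathcal N:=m|v_1|+|v_2|$. Since $|\partial_xR|\le Cm^2$ and $|\partial_zR|\le Cm$,
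\[
\mathcal N'\le\bigl(|m'|/m+Cm\bigr)\mathcal N .
\]
In phases II and IV, $m\in[\mu,1]$ is monotone. In phases I and V we have $|m'|/m\le C\mu\zeta$, and in phase III we have $|m'|/m\le C\zeta$. Thus $\int|m'|/m\le2\ell+C$. By \eqref{integrals}, the linearized flow from any time in the loop to any later time has norm $O(\mu^{-3})$. The orbit crosses $\Sigma$ with speed $z'\asymp\mu$. So the return map $\tilde T_\tau$, written in the coordinate $u=x/2+i\varphi$, has derivative $O(\mu^{-4})$.

\textbf{Step 3 (comparison with the truncation):} Let $\zeta\le\mu^{1/4}$. Then $E_1,E_2$ and their first two derivatives are $O(\mu^{25})$ along the loop. By Step 2 and variation of constants over a time $O(1/\mu)$, we have $\partial_\tau(x,z)=O(\mu^{21})$.

The $\tau$-derivative of the linearized flow solves the variational equation with an inhomogeneity $O(\mu^{18})$. So it is $O(\mu^{14})$. Passing to the return map divides by at most two powers of $z'\asymp\mu$. Hence $\tilde T_1-\tilde T_0=O(\mu^{12})$ in $C^1$, in the coordinate $u$.

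\textbf{Step 4 (the twist):} For $\tau=0$, the return map is $(x_0,\varphi)\mapsto(x_1(x_0),\varphi+\Theta(x_0))$. Both $v:=\partial x/\partial x_0$ and $z$ solve $v''=\partial_xR\,v+\partial_zR\,v'$. We have $v=1$ and $v'=0$ initially. Since $|\partial_zR|\le C(\rho+\mu)$, \eqref{integrals} shows that the Wronskian $\mathsf w:=vz'-v'z$ equals $(1+o(1))\mu$ throughout the loop. At the return time $z=0$, and so
\[
\frac{\dd x_1}{\dd x_0}=v=\frac{\mathsf w}{z'}=1+o(1),\qquad \frac{\dd\Theta}{\dd x_0}=-\frac{v'}{z'} .
\]
To evaluate the last quotient we use the identities
\[
\Bigl(\frac{v'}{z'}\Bigr)'=\frac{\partial_xR\,\mathsf w}{(z')^2},\qquad
\Bigl(\frac vz\Bigr)'=-\frac{\mathsf w}{z^2},\qquad
\frac vz-\frac{v'}{z'}=\frac{\mathsf w}{zz'} .
\]
We follow $v'/z'$ in phases I, III, V, and $v/z$ in phases II, IV. The changes are $O(\mu^2)$ in I and V, $O(\mu\ell/\zeta^3)$ in II and IV, and $O(\mu/\zeta^3)$ in III. The two switches adjacent to III contribute $O(\mu/\zeta^3)$. All these terms are $o(1/\zeta)$.

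At the switches from I to II and from IV to V we have $z'=(1+o(1))\mu$ and $z=\pm(1+o(1))\zeta$. Each of them adds $(1+o(1))/\zeta$. Hence $\dd\Theta/\dd x_0=-(2+o(1))/\zeta$.

\textbf{Step 5 (the splitting):} The orbits of $\tilde F+\cE$ and $\tilde F$ agree until $z=-\mu$ in phase V. So $T=\Psi\circ\tilde T_1$, where $\Psi$ follows $\tilde F$ backwards from $z=0$ to $z=-\mu$ and then $\tilde F+\cE$ forwards to $z=0$. By Lemma \ref{L:Adapted}(d), $\Psi(0)=D$.

Written as equations for $\dd w/\dd z$, the two systems differ by $O(\mu^{K-2})$ in $C^1$. The first two $w$-derivatives of the right-hand side for $\tilde F$ are $O(1/\mu)$, and the $z$-interval has length $\mu$. Gronwall's inequality gives $\partial\Psi=I+O(\mu^2)$ on $|w|\le\mu^2$. Therefore $\log(\Psi(e^u)-D)=u+O(\mu^2)$ in $C^1$.

Now (a) follows from \eqref{gain} and $\zeta^3/\mu\ge\sqrt\mu$. Part (b) follows from Step 2, and (c) from Steps 3 and 4, since $\re u=x/2$.
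\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Smooth}(ii)--(iv)}]
Let $\sigma>0$ and $Z\le2\delta$. On the annulus $|D|/4\le|w|\le|D|/\mu$ we have $\zeta=(1+o(1))Z$, so Lemma \ref{L:Return} applies there.

\textbf{Step 1 (the second periodic orbit):} By Lemma \ref{L:Return}(a), $|T(w)-D|\le(1-\mu)|w|$ on the annulus. Let $0\le\chi\le1$ be continuous, with $\chi(w)=0$ for $|w|\le|D|/4$ and $\chi(w)=1$ for $|w|\ge|D|/2$. The map
\[
w\mapsto D+\chi(w)(T(w)-D)
\]
is continuous and sends the disk $|w|\le|D|/\mu$ into itself. By Brouwer's theorem it has a fixed point. This point satisfies $|w-D|\le|w|$, and so $|w|\ge|D|/2$. Hence it is a fixed point of $T$. Its orbit is $\cQ_\mu$, and Lemma \ref{L:Return} gives its size and period. This proves (ii).

\textbf{Step 2 (no chaos for $\Lambda\ge1+\varepsilon$):} Wherever Lemma \ref{L:Return} applies, part (a) and $\zeta\ge(1-o(1))Z$ give
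\begin{equation}\label{contract}
|T(w)-D|\le\mu^{1/3+\varepsilon/6}|w| .
\end{equation}
So $T$ maps the disk $\mathcal D:=\{|w-D|\le|D|/2\}$ into itself. Its derivative has norm $|\partial\Phi|\,|T(w)-D|/|w|$.

If $\zeta\le\mu^{1/4}$, this norm is at most $C\mu^{1/3+\varepsilon/6}/\zeta\le C\mu^{\varepsilon/6}$. Here we used (c) and $Z\ge c\mu^{1/3}$. If $\zeta>\mu^{1/4}$, it is at most $C\mu^{-4}\exp(-c\mu^{-1/4})$ by (a) and (b). Thus $T$ is a contraction of $\mathcal D$. By \eqref{contract}, the fixed point from Step 1 lies in $\mathcal D$, so $\cQ_\mu$ is exponentially stable.

Consider an orbit in $\cK_\mu(\delta)$ that meets $\cB$. It crosses $\Sigma$ at a point with $|w_0|\le|D|\mu^{-3}$. By \eqref{exit}, $w_0\neq0$ and $\zeta(w_0)\le2\delta$. So Lemma \ref{L:Return} applies, and by \eqref{contract} it applies again at every later return. After ten returns the orbit is in $\mathcal D$, and hence it converges to $\cQ_\mu$. There are now three cases for an orbit in $\cK_\mu(\delta)$.
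\begin{itemize}
\item It never meets $\cB$. Then its closure avoids $\cB$ and the axis, and Lemma \ref{L:Lyapunov} shows as before that it is $\cP_\mu$.
\item It meets $\cB$ at arbitrarily large negative times. The return times are bounded for fixed $\mu$, so the orbit has crossings in $T^j(\mathcal D)$ before any given time, for every $j$. Hence it is $\cQ_\mu$.
\item It meets $\cB$, but avoids $\cB$ before some time. Then it converges to $\cP_\mu$ in backward time by Lemma \ref{L:Lyapunov}, and to $\cQ_\mu$ in forward time.
\end{itemize}
This proves (iii).

\textbf{Step 3 (a horseshoe for $\Lambda\le1-\varepsilon$):} Now $Z\le C(\mu\ell)^{1/3}$, so Lemma \ref{L:Return}(c) applies. Put
\[
u_0:=\log|D|,\qquad \lambda:=\exp(\Phi_1(u_0)-u_0)\in(0,1),\qquad \kappa:=\lambda/Z .
\]
By (a), $\lambda=\mu^{(1+o(1))\Lambda/3}$. Therefore $\kappa\ge\mu^{-\varepsilon/3+o(1)}$, which is large.

We write $w=D(1+\lambda e^{q+i\psi})$ and $p:=\lambda^{-1}\log|w/D|$. Let $\psi_*\in[\pi/2,2\pi/3]$ satisfy $\cos\psi_*=-\lambda/2$. At $(q,\psi)=(0,\psi_*)$ we have $p=0$ and $\partial_\psi p=-\sin\psi_*\le-\sqrt3/2$. The derivatives of $p$ near this point are bounded uniformly in $\lambda$. So there is an absolute constant $\eta>0$ such that
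\[
(p,q)\in\Pi:=[-\eta,\eta]\times[-2\eta,2\eta]
\]
are coordinates on a piece of $\Sigma$. On $\Pi$, the functions $\psi(p,q)$ and $\vartheta(p,q):=\arg(w/D)$ are uniformly bounded in $C^1$.

By Lemma \ref{L:Return}(c), $T(w)=D(1+\lambda e^{\hat q+i\hat\psi})$, where
\[
\hat q=\Phi_1(u_0+\lambda p)-\Phi_1(u_0)+O(\mu),\qquad
\hat\psi=\vartheta(p,q)+\Phi_2(u_0+\lambda p)+O(\mu)
\]
in $C^1(\Pi)$. Hence
\[
|\hat q|\le\tfrac32\eta,\qquad |\partial_p\hat q|\le\tfrac32,\qquad |\partial_q\hat q|\le C\mu,\qquad
\partial_p\hat\psi\le-3\kappa,\qquad |\partial_q\hat\psi|\le C .
\]
A sequence $(p_n,q_n)_{n\in\mathbb Z}$ in $\Pi$ is an orbit of $T$ if there are integers $k_n$ with
\begin{equation}\label{orbit}
q_{n+1}=\hat q(p_n,q_n),\qquad \hat\psi(p_n,q_n)=\psi(p_{n+1},q_{n+1})+2\pi k_n .
\end{equation}
As $p$ runs through $[-\eta,\eta]$, the function $\hat\psi$ sweeps out an interval of length at least $6\eta\kappa$. The other variables change the second equation in \eqref{orbit} only by $O(1)$. So there is a finite set $\mathcal A$ of at least $c\kappa\ge\mu^{-\varepsilon/4}$ integers with the following property. For $k_n\in\mathcal A$, that equation has a unique solution
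\[
p_n=P_{k_n}(q_n,p_{n+1},q_{n+1})\in[-\eta,\eta]
\]
for all values of the three arguments, and $P_{k_n}$ has Lipschitz constant $O(1/\kappa)$.

Given $(k_n)\in\mathcal A^{\mathbb Z}$, consider the self-map of $\Pi^{\mathbb Z}$ whose $n$-th component is
\[
\bigl(P_{k_n}(q_n,p_{n+1},q_{n+1}),\ \hat q(p_{n-1},q_{n-1})\bigr).
\]
It contracts distances by the factor $4/5$ in the norm $\sup_n\max\{2|p_n|,|q_n|\}$. Its unique fixed point solves \eqref{orbit}.

The $n$-th component involves only neighboring indices. So if two symbol sequences agree for $|n|\le j$, their points $(p_0,q_0)$ are $O((4/5)^j)$-close. Since $T$ is injective, $(p_0,q_0)$ determines the whole orbit, and hence all $k_n$. Thus $(k_n)\mapsto(p_0,q_0)$ is a continuous injection of a compact space. It conjugates the shift to $T$ on its image. By Lemma \ref{L:Return}, the corresponding orbits of the flow lie in $U_{(1+\varepsilon)Z}$. This proves (iv).
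\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Regularity}}]
We proceed in four steps.

\textbf{Step 1 (part (i)):} Lemma \ref{L:Gevrey} gives $\Lambda\ge c\mu^{(1-3/s)/2}/\ell$, which tends to infinity for $s<3$. Apply parts (i) and (iii) of Theorem \ref{T:Smooth}.

\textbf{Step 2 (resonant forcing):} Let $A(\mu)\geq0$ be smooth and zero for $\mu\le0$. In the coordinates of Lemma \ref{L:NF}, add
\[
A(\mu)e^{i\theta(z)/\mu},\qquad \theta(z):=\int_0^z\frac{\dd v}{a(v)},
\]
to $\dot w$. This term is smooth and flat at $\mu=0$, so the perturbed system again has the form \eqref{NF}. We mark its slow orbits and its splitting by the subscript $A$.

By \eqref{graph} and Lemma \ref{L:Slow}, the functions $g^\pm:=e^{-i\theta/\mu}(\gamma_A^\pm-\gamma^\pm)$ satisfy
\[
\frac{\dd g^\pm}{\dd z}=\Bigl(\frac{z}{2\mu a}+O(\mu)\Bigr)g^\pm+(1+O(\mu))\frac{A}{\mu a}.
\]
We integrate from $z=\pm\delta_0/2$ to $z=0$ and use Laplace's method:
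\begin{equation}\label{response}
\begin{aligned}
D_A-D&=(1+O(\mu))\frac A\mu\int_{-\delta_0/2}^{\delta_0/2}\exp\Bigl(-\int_0^z\frac{v\,\dd v}{2\mu a(v)}\Bigr)\frac{\dd z}{a(z)}+O(e^{-c/\mu})\\
&=(2+o(1))A\sqrt{\pi/\mu}+O(e^{-c/\mu}).
\end{aligned}
\end{equation}
Consequently, if $A\ge\max\{|D|,e^{-\mu^{-1/s}}\}$ with $s>1$, then $d_A\asymp A/\sqrt\mu$.

\textbf{Step 3 (part (ii)):} Without forcing, \eqref{model} has the form \eqref{NF} with $a=1$, $b=1-\sigma z$, and $D=0$. The forcing belongs to $\cG^s$, because $\mu^{-j}e^{-\mu^{-1/s}}\le(sj/e)^{sj}\le C^j(j!)^s$ for all $j\ge1$, and $\partial_\mu$ costs only two more powers of $1/\mu$.

By \eqref{response}, $\log(1/d)\sim\mu^{-1/s}$. Hence $Z\to0$ and
\[
\Lambda\sim8|\sigma|\,\mu^{(1-3/s)/2}/\ell .
\]
This tends to infinity for $s<3$ and to zero for $s\ge3$. Theorem \ref{T:Smooth} gives the claim.

\textbf{Step 4 (part (iii)):} Let $\chi\ge0$ be smooth, supported in $(1/4,4)$, and equal to $1$ on $[1/2,2]$. Put
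\[
A(\mu):=\sum_{j\ge j_0}A_j\chi(2^j\mu),\qquad A_j:=\sup_{0<\mu\le2^{1-j}}\max\{|D|,e^{-\mu^{-1/3}}\}.
\]
By Lemma \ref{L:Slow}, $A_j$ decays faster than every power of $2^{-j}$. So $A$ is smooth and flat at $0$. The forcing of Step 2, cut off away from the segment of $L$ traversed by $\Gamma^\pm$, tends to zero in $C^\infty$ as $j_0\to\infty$.

By \eqref{response}, $d_A>e^{-\mu^{-1/3}}$ for all small $\mu>0$. This inequality implies $Z\le2\mu^{1/3}$ and $\Lambda\le8|\sigma|/\ell$. Theorem \ref{T:Smooth}(iv) then gives horseshoes in $U_{3\mu^{1/3}}$.

The vector fields under consideration form an open subset of a closed affine subspace of $C^\infty$, and hence a Baire space. Near any one of them, the same $\delta_0$ can be used, and $d(\mu)$ is defined on a common interval of small $\mu>0$. For fixed $\mu$ it depends continuously on $F$. So the condition that $d(\mu)>e^{-\mu^{-1/3}}$ for some $\mu<1/j$ in this interval is open. We have just shown that it is dense. Intersecting over $j$ gives a residual set near every $F$. This suffices, since the space is second countable.
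\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:Higher}}]
For every finite $k$, the system extended by $\dot\mu=0$ has a local $C^k$ center manifold that contains all orbits staying near the origin; see \cite{Va89}. Our uniqueness proofs use one fixed $N$, and thus only finitely many derivatives. In the elliptic case they also use the bound $|D|\le Ce^{-c/\mu}$, which remains to be shown.

The construction of the curve \eqref{defect} works in any dimension, since $J$ is invertible. Along this curve $f^z\asymp\mu$. Parametrized by $\dot z=f^z$, it solves the ODEs up to $O(e^{-c/\mu})$ for a time of order $1/\mu$.

Let $v$ be the hyperbolic coordinates, measured from the center manifold. Along the curve,
\[
\dot v=(\mathbf H+O(\eta))v+O(e^{-c/\mu})
\]
with a constant hyperbolic matrix $\mathbf H$. For small $\eta$ the linear part has an exponential dichotomy, and $v$ is bounded. Hence $v$ is exponentially small in $1/\mu$ on the middle part $|z|\le\eta/2$. Setting $v=0$ there gives a curve that solves the reduced system up to an exponentially small error. The last paragraph of the proof of Lemma \ref{L:Gevrey} now gives the bound on $D$.
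\end{proof}

\end{document}
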